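\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lam}{\mathcal{L}}

\title{Non-Uniform $k$-Center under $(2,\epsilon)$-Perturbation Resilience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Non-Uniform $k$-center (NUkC) problem asks to cover a metric space of $n$ points by $k$ balls of prescribed radii, all scaled by the smallest possible factor. For a constant number $t$ of distinct radii, Bandyapadhyay [APPROX, 2020] solved the problem in polynomial time under $2$-perturbation-resilience, and under $(3,\epsilon)$-perturbation-resilience when every optimal cluster has more than $\epsilon n+1$ points. We consider $(2,\epsilon)$-perturbation-resilience with clusters of size at least $\epsilon n/q$, for an arbitrary constant $q$. In time $n^{O(tq)}$ we compute a $2$-approximate clustering that is $\epsilon$-close to the optimal one. It is optimal if $\epsilon=0$ or $t=1$. In general one cannot ask for the optimum: we prove that finding it is $\mathsf{NP}$-hard already for $t=3$ and $q=8$. We also give an exact algorithm with running time $n^{t+O(1)}$. It covers both of the earlier cases, as well as $(2,\epsilon)$-perturbation-resilient instances whose radii differ by factors of at least $2$ and whose clusters have more than $2\epsilon n$ points. Its exponent is optimal up to an additive constant under the randomized Strong Exponential Time Hypothesis.
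\end{abstract}

\section{Introduction}

\emph{Perturbation resilience} is a stability condition proposed by Bilu and Linial \cite{BL}. An instance is $\psi$-perturbation-resilient ($\psi$-PR) if changing its distances by a factor of at most $\psi$ does not change its optimal solution. For center based clustering, polynomial time algorithms were found for $\psi=3$ \cite{ABS}, then for $\psi=1+\sqrt2$ \cite{BaL}, and finally for $\psi=2$ \cite{BHW,AMM}. The value $2$ is the limit for $k$-center unless $\mathsf{NP}=\mathsf{RP}$ \cite{BHW}. Since a single ambiguous point destroys this property, Balcan and Liang \cite{BaL} introduced the weaker $(\psi,\epsilon)$-PR condition, which lets an $\epsilon$ fraction of the points change clusters. Balcan, Haghtalab and White \cite{BHW} solved $k$-center under $(3,\epsilon)$-PR when the optimal clusters have more than $2\epsilon n$ points.

We study the following generalization of $k$-center, due to Chakrabarty, Goyal and Krishnaswamy \cite{CGK}.

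\begin{definition}[NUkC with $t$ radii classes]
The input is a metric space $(P,d)$ with $n$ points, radii $r_1>\dots>r_t\ge0$, and positive integers $k_1,\dots,k_t$ with sum $k$. A \emph{placement} of \emph{dilation} $\alpha$ consists of $k$ balls centered in $P$ that cover $P$, of which $k_i$ have \emph{class} $i$ and radius $\alpha r_i$. The goal is to find a placement of minimum dilation $\OPT$.
\end{definition}

Bandyapadhyay \cite{Ban} proved that, for constant $t$, NUkC can be solved in polynomial time under $2$-PR, and under $(3,\epsilon)$-PR if each optimal cluster has more than $\epsilon n+1$ points. He also proved that no amount of resilience helps when $t$ is unbounded. Both algorithms rely on the optimal clusters being well-separated. Under $(2,\epsilon)$-PR this separation fails, even for $k$-center.

\paragraph{Our results.} We prove the following.
\begin{enumerate}
\item \emph{An $n^{O(tq)}$ time algorithm under $(2,\epsilon)$-PR, for clusters of size at least $\epsilon n/q$} (Theorem~\ref{th:main}). It returns a $2$-approximate clustering that is $\epsilon$-close to optimal. Compared with \cite{Ban}, the factor drops from $3$ to $2$, which is the limit already for $\epsilon=0$, and the clusters may be smaller by any constant factor. The output is optimal if $\epsilon=0$ or $t=1$.

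\item \emph{An $n^{t+O(1)}$ time exact algorithm} (Theorem~\ref{th:exact}). It applies under $2$-PR, and under $(3,\epsilon)$-PR with clusters of size more than $\epsilon n$. It also applies under $(2,\epsilon)$-PR with clusters of size more than $2\epsilon n$, provided that $r_i\ge2r_{i+1}$ for all $i$. The last condition holds, for example, when the radii are powers of two. This theorem contains the algorithmic theorem of \cite{Ban}.

\item \emph{$\mathsf{NP}$-hardness of finding the optimum under $(2,\epsilon)$-PR, for $t=3$ and clusters of size at least $\epsilon n/8$} (Theorem~\ref{th:np}). Thus the first result cannot be made exact.

\item \emph{A lower bound of $n^{t-2-o(1)}$ under $\psi$-PR, for every constant $\psi$} (Theorem~\ref{th:seth}), assuming the randomized Strong Exponential Time Hypothesis (SETH). Thus the exponent in the second result is optimal up to an additive constant, and the exponent in the first must grow linearly with $t$.
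\end{enumerate}

The usual way to use resilience is to take an approximate solution and shrink its oversized balls by a perturbation, so that it becomes optimal \cite{BHW,AMM,Ban}. With several radii this can fail. A large ball may use the distances that were shortened for a small ball, and then the optimum itself drops. Our hardness construction is built on this effect. Our algorithm uses the fact that only a \emph{strictly larger} ball can profit in this way. We allow a bounded number of doubled balls, with a quota for each class, and minimize the dilation. The quotas are chosen so that any drop of the optimum would give a better solution within the same quotas. Hence the minimizer is optimal for some perturbation. We then show that all but $O(tq)$ of its balls come from a laminar family that we can compute.

\paragraph{Related work and Open questions.} Without stability, constant approximations for NUkC were obtained for two, three and four classes \cite{CGK,JRSS,IV}. As reported in \cite{BP}, Inamdar, Lochet and Panolan recently obtained one for every constant $t$. The latest bi-criteria results are in \cite{BNZ,BP}. These results do not imply ours, since an approximate solution of a resilient NUkC instance need not be close to the optimal one. The results of \cite{BHW} concern Voronoi partitions, whereas we use the model of \cite{Ban}. The idea of returning a solution that is optimal for some perturbation comes from certified algorithms \cite{MM}. Our final dynamic program is a faster version of the one in \cite{Ban}.

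We leave two questions open. The first is whether the exact optimum can be found for $2\le\psi<3$ and arbitrary radii when all clusters have more than $\epsilon n$ points. The second is whether an $\epsilon$-close clustering can be found in polynomial time, for constant $t$, with no bound on the cluster sizes.

\paragraph{Organization.} Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:prop} derives the structure of resilient instances, Section~\ref{sec:alg} gives the algorithms, and Section~\ref{sec:hard} gives the lower bounds. Three routine lemmas, marked ($*$), are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

We write $B(c,\rho)=\{p\in P: d(c,p)\le\rho\}$. We assume $k<n$ and $r_1>0$, so that $\OPT>0$. A \emph{clustering} is a partition $\{C_1,\dots,C_k\}$ of $P$ into nonempty sets. It is \emph{induced} by $k$ balls if these can be numbered so that ball $l$ contains $C_l$. It is \emph{optimal} if an optimal placement induces it. For two clusterings let
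\[\Delta(\C,\C')=\min_\pi\sum_{l}|C_l\setminus C'_{\pi(l)}|,\]
where $\pi$ ranges over permutations. This distance satisfies the triangle inequality. Two clusterings are \emph{$\epsilon$-close} if their distance is at most $m:=\lfloor\epsilon n\rfloor$. A \emph{$\psi$-perturbation} of $d$ is a metric $d'$ with $d/\psi\le d'\le d$.

\begin{definition}[\cite{BaL,Ban}]
An instance is $(\psi,\epsilon)$-PR if, for every $\psi$-perturbation $d'$, every optimal clustering for $d'$ is $\epsilon$-close to every optimal clustering for $d$. It is $\psi$-PR if it is $(\psi,0)$-PR.
\end{definition}

All perturbations that we construct have the following form. To \emph{contract} a set $Y\subseteq B(x,\psi\rho)$ to radius $\rho$, take the complete graph with edge lengths $d$, and add an edge of length $\rho$ from $x$ to each $y\in Y$ with $d(x,y)>\rho$. We call these edges \emph{shortcuts} and $x$ their \emph{hub}. After any number of contractions, the shortest path metric $d'$ is a $\psi$-perturbation, because every edge $\{u,v\}$ has length at least $d(u,v)/\psi$. If $d'(u,v)<d(u,v)$, then a shortest path from $u$ to $v$ uses a shortcut and visits its hub.

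A pair of points is \emph{split} by a clustering if its points lie in different clusters.

\begin{lemma}[$*$]\label{lem:pairs}
Suppose that $k$ balls of some metric cover $P$. Suppose there are $M\ge0$ disjoint pairs, each contained in one of the balls and split by a clustering $\W$. If $n>k+2M-2$, then, after moving some centers, the balls induce a clustering $\C$ with $\Delta(\C,\W)\ge M$.
\end{lemma}

The case $M=0$ allows us to assume that a cover by $k$ balls induces a clustering.

Throughout Sections~\ref{sec:prop} and~\ref{sec:alg}, $\Op=\{C_1,\dots,C_k\}$ is a fixed optimal clustering of the instance $\I$. A set is \emph{wide} if it contains $m+1$ disjoint pairs split by $\Op$. For example, if $|C_j|>m$, then a set containing $C_j$ and $m+1$ other points is wide. Lemma~\ref{lem:pairs} gives the following.

\begin{observation}\label{obs:wide}
If $\I$ is $(\psi,\epsilon)$-PR and $n>k+2m$, then no optimal placement for a $\psi$-perturbation has a wide ball.
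\end{observation}

\section{Properties of Perturbation Resilience}\label{sec:prop}

We replace well-separatedness by the following weaker property.

\begin{definition}
Let $\theta\ge1$ be an integer and $X\subseteq P$, and write $\omega(S)=|S\setminus X|$. A ball $A=B(c,\rho)$ is \emph{$(\theta,X)$-good} if $\omega(A)\ge2\theta-1$, and $\omega(B(x,2\rho)\setminus A)<\theta$ for every $x\in A$.
\end{definition}

If a ball $A'$ of radius at most $\rho$ meets such an $A$ at a point $x$, then $A'\subseteq B(x,2\rho)$. Hence
\begin{equation}\label{eq:nest}
\omega(A'\setminus A)<\theta.
\end{equation}

\subsection{Placements with Doubled Balls}

Fix an integer $q\ge1$ and put $N=18q+1$. A \emph{relaxed placement} of \emph{scale} $\beta$ consists of $k$ balls that cover $P$, with $k_i$ of class $i$. Each ball of class $i$ is either \emph{regular}, with radius $\beta r_i$, or \emph{doubled}, with radius $2\beta r_i$. Let $D_i(\Pi)$ be the number of doubled balls of $\Pi$ whose class is at least $i$. We call $\Pi$ \emph{admissible} if
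\[D_i(\Pi)\le(t-i)N\qquad(1\le i\le t).\]
Let $\beta^*$ be the least scale of an admissible relaxed placement. Then $\OPT/2\le\beta^*\le\OPT$. The next lemma holds for every instance.

\begin{lemma}\label{lem:descent}
Let $\Pi$ be a relaxed placement of scale $\beta^*$ with $D_i(\Pi)\le(t-i+1)N$ for all $i$. Then every clustering induced by $\Pi$ is optimal for some $2$-perturbation.
\end{lemma}

\begin{proof}
Contract each doubled ball $B(c_l,2\beta^*\sigma_l)$ of $\Pi$, where $\sigma_l\in\{r_1,\dots,r_t\}$, to radius $\beta^*\sigma_l$ with hub $c_l$. Let $d'$ be the resulting $2$-perturbation. Every clustering induced by $\Pi$ has dilation at most $\beta^*$ for $d'$. It suffices to show that $d'$ has no placement of dilation $\beta<\beta^*$.

Suppose it has one, with centers $w_e$ and radii $\beta\tau_e$, where $\tau_e\in\{r_1,\dots,r_t\}$. For each doubled ball $l$ of $\Pi$ with $\sigma_l<r_1$, choose an index $e(l)$ that maximizes $\beta\tau_e-d'(w_e,c_l)$ among those with $\tau_e>\sigma_l$. Let $\Pi'$ consist of the $d$-balls with centers $w_e$ at scale $\beta$, where exactly the chosen ones are doubled.

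We show that $\Pi'$ covers $P$. Take a point $p$ and an index $e$ with $d'(w_e,p)\le\beta\tau_e$. If $d(w_e,p)\le\beta\tau_e$, we are done. Otherwise a shortest path from $w_e$ to $p$ uses a shortcut of some doubled ball $l$. Then $\beta\tau_e\ge\beta^*\sigma_l>0$, so $\tau_e>\sigma_l$. The path visits $c_l$, so
\[d'(c_l,p)\le\beta\tau_e-d'(w_e,c_l)\le\beta\tau_{e(l)}-d'(w_{e(l)},c_l).\]
Thus $d(w_{e(l)},p)\le2d'(w_{e(l)},p)\le2\beta\tau_{e(l)}$, and the doubled ball $e(l)$ contains $p$.

The class of $e(l)$ is strictly smaller than the class of $l$. Hence $D_t(\Pi')=0$, and $D_i(\Pi')\le D_{i+1}(\Pi)\le(t-i)N$ for $i<t$. So $\Pi'$ is admissible with scale $\beta<\beta^*$, a contradiction.
\end{proof}

The algorithm will have to guess the set $X$, so we need a short description of it. Fix an order on $P$, a scale $\beta$ and an integer $\theta$. A \emph{step} is given by a ball $A=B(c,\rho)$ with $\rho\in\{\beta r_1,\dots,\beta r_t\}$ and a point $x\in A$. It adds to $X$ the first $\theta$ points of $B(x,2\rho)\setminus(A\cup X)$.

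\begin{lemma}\label{lem:structure}
Let $\I$ be $(2,\epsilon)$-PR, and let each cluster of $\Op$ have at least $\epsilon n/q$ points. Then there is an admissible relaxed placement of scale $\beta^*$, and a set of at most $(t+2)N$ \emph{exceptional} balls in it that includes all the doubled ones, such that one of the following holds.
\begin{enumerate}
\item[(i)] The other balls are at least as many as the points outside the exceptional balls.
\item[(ii)] The other balls are pairwise disjoint and $(\theta,X)$-good, where $\theta\le n$ and $X$ is obtained from $\emptyset$ in fewer than $N$ steps at scale $\beta^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be admissible of scale $\beta^*$, with balls $A_l=B(c_l,\rho_l)$ that induce a clustering $\W=\{W_1,\dots,W_k\}$. By Lemma~\ref{lem:descent}, $\Delta(\W,\Op)\le m$. Number $\Op$ so that $\sum_l|C_l\setminus W_l|\le m$. Let $s$ be the smallest size of a cluster of $\Op$, so $m\le qs$.

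Suppose first that $n\le k+4m$. If $s\ge2$, then $ks/2\le n-k\le4qs$, so $k\le8q$. If $s=1$, then $n-k\le4q$. In both cases $\W$ has at most $8q$ clusters that are not singletons. Declaring their balls and the doubled balls exceptional gives (i).

From now on $n>k+4m$. Put $\theta=\lceil s/3\rceil$, so that $m\le3q\theta$ and $s\ge3\theta-2$. We use the following fact twice.
\begin{quote}
($\dagger$) Replace at most $N$ regular balls $A_l$ by doubled balls $B(x_l,2\rho_l)$ with $x_l\in A_l$. Then there are at most $2m$ disjoint pairs that are each split by $\W$ and each contained in one of the resulting $k$ balls.
\end{quote}
Indeed, otherwise Lemma~\ref{lem:pairs} gives a clustering at distance more than $2m$ from $\W$. By Lemma~\ref{lem:descent}, both it and $\W$ are within distance $m$ of $\Op$, which is impossible.

\emph{Choosing $X$.} Start with $X=\emptyset$. Repeat the following as long as possible. Pick an unmarked regular ball $A_l$ with $|W_l|\ge\theta$ and a point $x_l\in A_l$ with $|B(x_l,2\rho_l)\setminus(A_l\cup X)|\ge\theta$. Mark $A_l$ and perform the step given by $A_l$ and $x_l$.

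Suppose that $N$ steps are performed. Pair the $\theta$ points added for $A_l$ with $\theta$ distinct points of $W_l$. These pairs are split by $\W$ and lie in $B(x_l,2\rho_l)$. There are $N\theta$ pairs in total, and each point occurs in at most two of them. So at least $N\theta/3>6q\theta\ge2m$ of them are disjoint, contradicting ($\dagger$). Hence there are fewer than $N$ steps, and $|X|<N\theta$.

\emph{Light balls.} Call $A_l$ \emph{light} if $\omega(W_l)\le2\theta-2$. In that case at least $s-2\theta+2\ge\theta$ points of $C_l$ lie in $(C_l\setminus W_l)\cup X$. So there are at most $(m+|X|)/\theta\le3q+N$ light balls. A regular ball that is neither marked nor light is $(\theta,X)$-good, because the process has stopped.

\emph{Intersections.} Among the regular balls that are neither marked nor light, take a maximal matching of intersecting balls. Consider a matched couple $A_l,A_h$ with $\rho_h\le\rho_l$. By \eqref{eq:nest} and $\omega(W_h)\ge2\theta-1$, the ball $A_l$ contains $\theta$ points of $W_h$. Pair them with $\theta$ points of $W_l$. The pairs from all couples are disjoint, so by ($\dagger$) there are at most $2m/\theta\le6q$ couples.

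Declare the doubled, marked, light and matched balls exceptional. There are at most $(t-1)N+N+(3q+N)+12q\le(t+2)N$ of them, and (ii) holds.
\end{proof}

\subsection{Structure of the Optimal Clusters}

In this subsection we scale the radii so that $\OPT=1$, and we assume $n>k+2m$.

\begin{lemma}\label{lem:ratio}
Let $\I$ be $(2,\epsilon)$-PR with $r_i\ge2r_{i+1}$ for all $i<t$, and let each cluster of $\Op$ have more than $2m$ points. Then the balls of an optimal placement inducing $\Op$ are pairwise disjoint and $(m+1,\emptyset)$-good.
\end{lemma}

\begin{proof}
We claim that if a relaxed placement of scale $1$ has exactly one doubled ball, then that ball is not wide. Suppose otherwise, and choose a counterexample whose doubled ball $Y=B(x,2\rho)$ has the largest $\rho$. Contract $Y$ to radius $\rho$. The resulting metric $d'$ has a placement of dilation $1$ with a wide ball. By Observation~\ref{obs:wide}, its optimal dilation is some $\beta<1$.

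Take an optimal placement for $d'$. Among its balls choose one, with center $w$ and radius $\beta\sigma$, that maximizes $b=\beta\sigma-d'(w,x)$. Since $\OPT=1$, the $d$-balls with the same centers and radii leave a nonempty set $Z$ uncovered. Each $z\in Z$ is reached through $x$, so $d'(x,z)\le b$. Moreover $b<\rho$, since otherwise the chosen ball would contain the wide set $Y$. Therefore $Z\subseteq B(x,b)\subseteq Y$.

If $d(w,x)=d'(w,x)$, then $Z\subseteq B(w,\beta\sigma)$, which is false. So a shortest path from $w$ to $x$ ends with a shortcut from some $y\in Y$, and $d(w,y)+\rho\le\beta\sigma$. Thus $\sigma>\rho$, and hence $\sigma\ge2\rho$. Now $B(y,2\sigma)$ contains $B(w,\beta\sigma)$. It also contains $Y$, which has diameter at most $4\rho$. Using this ball in place of the chosen one, and enlarging the others to scale $1$, gives a counterexample with $\sigma>\rho$. This proves the claim.

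Let $A_j=B(c_j,\rho_j)\supseteq C_j$ be the balls of the optimal placement. For $x\in A_j$ the ball $B(x,2\rho_j)$ contains $A_j$. By the claim it has at most $m$ points outside $C_j$. So $A_j$ is good. If $A_j$ met another ball $A_h$ with $\rho_h\le\rho_j$ at $x$, then $B(x,2\rho_j)$ would contain all of $C_h$, which is too many points.
\end{proof}

Let $G_i$ be the graph on $P$ that joins points at distance at most $r_i$. The next lemma is essentially from \cite{Ban}, where its second case assumes clusters of size more than $\epsilon n+1$. The argument given there for that case treats only paths that traverse a shortcut away from its hub, so we give a different proof.

\begin{lemma}\label{lem:sep}
Let $\I$ be $2$-PR, or let it be $(3,\epsilon)$-PR with each cluster of $\Op$ having more than $m$ points. Then each cluster of $\Op$ is a connected component of some $G_i$.
\end{lemma}

\begin{proof}
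It suffices to find, for each $j$, a radius $R\in\{r_1,\dots,r_t\}$ such that $C_j$ lies in a ball of radius $R$ and $d(C_j,P\setminus C_j)>R$. The center of that ball then belongs to $C_j$, so $C_j$ is connected.

\emph{The $2$-PR case} (following \cite{Ban}). Here $m=0$. Let $B(c,R)$ be the ball of $C_j$ in an optimal placement. By Observation~\ref{obs:wide}, $c\in C_j$. Suppose that $p\notin C_j$ is within distance $R$ of $C_j$. Contract $\{p\}$ to radius $R$ with hub $c$. The pair $\{c,p\}$ is wide, so no ball of an optimal placement for the new metric contains it. Hence no such ball uses the shortcut, and the optimum is still $1$. But then the original placement is optimal and has a ball containing $\{c,p\}$, a contradiction.

\emph{The $(3,\epsilon)$-PR case.} Let $\nu(j)$ be the largest $i$ such that $C_j$ lies in a ball of radius $r_i$. For every $i$,
\begin{equation}\label{eq:hall}
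|\{j:\nu(j)\le i\}|\le k_1+\dots+k_i.
\end{equation}
Call $i$ \emph{tight} if equality holds. Both $0$ and $t$ are tight. Two consecutive tight indices $a<b$ define a \emph{block} of \emph{radius} $r_{a+1}$. It consists of the classes in $(a,b]$ and the clusters with $\nu(j)\in(a,b]$, and it has as many balls as clusters. Let $R_j$ be the radius of the block of $C_j$. Replacing a single value $\nu(j)\in(a,b]$ by $a+1$ preserves \eqref{eq:hall}. So for each $j$, some optimal placement inducing $\Op$ gives $C_j$ a ball of radius at least $R_j$.

We show that $d(C_j,P\setminus C_j)>R_j$ for all $j$. Otherwise choose a violating $j$ with the largest $\rho=R_j$. Let $p\in C_j$ be within distance $\rho$ of another cluster $C_h$. By maximality, $R_h\le\rho$. So the wide set $Y=C_j\cup C_h$ lies in $B(p,3\rho)$. Contract it to radius $\rho$. Moving the ball of $C_j$ to $p$ gives a placement of dilation $1$ for the new metric $d'$ with a wide ball. Thus $d'$ has optimal dilation $\beta<1$. Take an optimal placement for $d'$ that induces a clustering. This clustering is within distance $m$ of $\Op$, so we can number the balls so that ball $l$ meets $C_l$ for every $l$.

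We process the blocks of radius $R>\rho$ in decreasing order of $R$. We show that the balls of the block's classes are precisely the balls of its clusters, and that each is a $d$-ball equal to its cluster. Assume this for the earlier blocks, and let $C_l$ be in the current block. It is disjoint from $Y$, and by maximality its distance from the other points exceeds $R$. So the same holds for $d'$, and $d'$-distances of at most $R$ from points of $C_l$ are $d$-distances. The balls outside the earlier blocks have radius less than $R$. Hence any such ball that meets $C_l$ is contained in $C_l$, and it must be ball $l$. Thus ball $l$ is a $d$-ball equal to $C_l$. Its class is at most $\nu(l)$ and is not in an earlier block, so it is in the current one. Counting completes the induction.

All remaining balls have radius less than $\rho$ and cannot use a shortcut. We have obtained a placement of dilation $\beta<1$ for $d$, a contradiction.
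\end{proof}

\section{NUkC with a Constant Number of Radii Classes}\label{sec:alg}

This section proves our two algorithmic results.

\begin{theorem}\label{th:main}
Let $q\ge1$ be a given integer. Consider a $(2,\epsilon)$-PR instance of NUkC with $t$ radii classes that has an optimal clustering in which each cluster has at least $\epsilon n/q$ points. In time $n^{O(tq)}$ one can compute a clustering of dilation at most $2\,\OPT$ that is $\epsilon$-close to every optimal clustering. It is optimal if $\epsilon=0$ or $t=1$.
\end{theorem}

\begin{theorem}\label{th:exact}
NUkC with $t$ radii classes can be solved exactly in time $n^{t+O(1)}$ in each of the following cases.
\begin{enumerate}
\item[(a)] The instance is $2$-PR.
\item[(b)] It is $(3,\epsilon)$-PR, and all clusters of some optimal clustering have more than $\epsilon n$ points.
\item[(c)] It is $(2,\epsilon)$-PR, all clusters of some optimal clustering have more than $2\epsilon n$ points, and $r_i\ge2r_{i+1}$ for all $i<t$.
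\end{enumerate}
\end{theorem}

Neither algorithm needs to know $\epsilon$.

\subsection{Tree Construction}

Fix a scale $\beta$, an integer $\theta$, and sets $X,U\subseteq P$. We think of $U$ as the points that are already covered. In this subsection a \emph{good ball} is a $(\theta,X)$-good ball with radius in $\{\beta r_1,\dots,\beta r_t\}$. A good ball $A$ is \emph{closed} if $A'\setminus U\subseteq A$ for every good ball $A'$ that meets $A$ and has no larger radius. Let $\Lam(\beta,\theta,X,U)$ consist of the singletons of $P\setminus U$ and the nonempty sets $A\setminus U$ with $A$ closed. This family can be computed in polynomial time.

\begin{lemma}\label{lem:laminar}
The family $\Lam(\beta,\theta,X,U)$ is laminar. If some pairwise disjoint good balls cover $P\setminus U$, then each of them is closed.
\end{lemma}

\begin{proof}
If two closed balls meet, then the one with the smaller radius is, outside $U$, contained in the other. This proves laminarity.

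Let $A$ be one of the disjoint good balls, and let $A'$ be a good ball of no larger radius that meets it. By \eqref{eq:nest}, $\omega(A'\setminus A)<\theta$. Suppose $A'$ has a point outside $A\cup U$. This point lies in another ball $A''$ of the cover, which is disjoint from $A$. So $\omega(A'\cap A'')<\theta$. By \eqref{eq:nest} again, $\omega(A'\setminus A'')<\theta$ or $\omega(A''\setminus A')<\theta$. Hence $\omega(A')\le2\theta-2$ or $\omega(A'')\le2\theta-2$, although both balls are good.
\end{proof}

\begin{lemma}[$*$]\label{lem:dp}
Let $\Lam$ be a laminar family on $P'\subseteq P$ that contains all singletons. Let $\beta\ge0$ and $k_i'\le k_i$ for all $i$. In time $n^{t+O(1)}$ one can find, if it exists, a partition of $P'$ into members of $\Lam$ together with one ball containing each part, using at most $k'_i$ balls of radius $\beta r_i$ for each $i$.
\end{lemma}

\subsection{The Algorithms}

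Both $\OPT$ and $\beta^*$ have the form $d(p,p')/r_i$ or $d(p,p')/(2r_i)$. We call these $O(tn^2)$ numbers the \emph{candidate scales}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Enumerate all choices of
\begin{itemize}
\item a candidate scale $\beta$ and an integer $\theta\le n$;
\item a sequence of fewer than $N$ steps, which defines $X$;
\item at most $(t+2)N$ regular or doubled balls of scale $\beta$ that respect the multiplicities $k_i$ and the bounds $D_i\le(t-i)N$. Let $U$ be their union.
\end{itemize}
For each choice, apply Lemma~\ref{lem:dp} to $\Lam(\beta,\theta,X,U)$ with the unused multiplicities. If it succeeds, add the balls it returns as regular balls, and place any unused balls arbitrarily. This gives an admissible relaxed placement of scale $\beta$. Output a clustering induced by one of the smallest scale found. The running time is $n^{O(tN)}=n^{O(tq)}$.

No scale below $\beta^*$ can succeed. The choice described in Lemma~\ref{lem:structure} succeeds at scale $\beta^*$: in case (i) the singletons give a partition, and in case (ii) Lemma~\ref{lem:laminar} does. By Lemma~\ref{lem:descent}, the output is optimal for some $2$-perturbation. It is therefore $\epsilon$-close to every optimal clustering, and optimal if $\epsilon=0$. Its dilation is at most $2\beta^*\le2\,\OPT$. If $t=1$, an admissible relaxed placement has no doubled ball, so the dilation is $\OPT$.
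\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
If $k\le2$, use exhaustive search. Otherwise $n>k+2m$: this is clear for $m=0$, and for $m\ge1$ we have $n-k\ge km>2m$.

For each candidate scale $\beta$, apply Lemma~\ref{lem:dp} to the following laminar families on $P$. The first consists of the singletons and the connected components of the graphs that join points at distance at most $\beta r_i$, for $1\le i\le t$. The others are $\Lam(\beta,\theta,\emptyset,\emptyset)$ for $1\le\theta\le n$. Return a placement of the smallest dilation found. At $\beta=\OPT$, the first family succeeds in cases (a) and (b) by Lemma~\ref{lem:sep}. In case (c), the family with $\theta=m+1$ succeeds by Lemmas~\ref{lem:ratio} and~\ref{lem:laminar}.
\end{proof}

\section{Hardness Results}\label{sec:hard}

\subsection{Hardness of Finding the Optimum}

\begin{theorem}\label{th:np}
Given $\epsilon$, it is $\mathsf{NP}$-hard to find an optimal clustering of a $(2,\epsilon)$-PR instance with three radii classes in which every optimal cluster has at least $\epsilon n/8$ points.
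\end{theorem}

We reduce from satisfiability with at most three literals per clause and at most three occurrences per variable, which is $\mathsf{NP}$-complete \cite{Tov}. After eliminating pure literals, each literal occurs at most twice. Number the variables and clauses together as $1,\dots,L$, where $1$ is a clause. We may assume $L\ge7$. Let $j^-$ be the predecessor of $j$ in the cyclic order on $1,\dots,L$.

The metric space consists of \emph{groups} $0,1,\dots,L$ and of points called \emph{sites}. The sites are $u_0,\dots,u_L$ and one point $v_C$ for each clause $C$. Group $j$ \emph{owns} $u_j$, and the group of a clause $C$ also owns $v_C$. Let $S_j$ be the set of sites that $j$ owns. The groups $j\ge1$ also have \emph{alternatives}, which are sets of sites.
\begin{itemize}
\item A clause group $j$ has the single alternative $\{u_{j^-}\}$, except that group $1$ has $\{u_L,u_0\}$.
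\item A variable group $j$ has the alternative $\{u_{j^-}\}\cup\{v_C:\ell\in C\}$ for each of its two literals $\ell$.
\end{itemize}
An alternative of $j$ has at most three sites and is disjoint from $S_j$. Group $j$ is a \emph{taker} of the sites in its alternatives. Each site has at most three takers.

Group $j$ consists of a \emph{bulk} $B_j$ of $s$ points and of several \emph{centers}: a point $w_j$, a point $w_{j,x}$ for each $x\in S_j$, and a point $a_{j,A}$ for each alternative $A$. Here $s$ is the total number of sites and centers. Let $d$ be the shortest path metric of the graph with the following edges, for every $j$.
\begin{center}
\begin{tabular}{lc|lc}
endpoints & length & endpoints & length\\\hline
two points of $B_j$ & $1$ & $x\in S_j$ and a point of $B_j$ & $11$\\
two centers of group $j$ & $7$ & $x\in S_j$ and $w_j$ & $9$\\
a point of $B_j$ and $w_j$ or $w_{j,x}$ & $7$ & $x\in S_j$ and $w_{j,x'}$, where $x'\ne x$ & $7$\\
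a point of $B_j$ and $a_{j,A}$ & $10$ & $x\in A$ and $a_{j,A}$ & $10$
\end{tabular}
\end{center}
Set $(r_1,r_2,r_3)=(13,10,8)$, $(k_1,k_2,k_3)=(1,L-1,1)$ and $\epsilon=8s/n$. There are exactly $k=L+1$ bulks.

\begin{observation}\label{obs:dist}
\begin{enumerate}
\item[(1)] Distinct points at distance at most $13$ are adjacent, and their distance is the length of their edge.
\item[(2)] Every point is within distance $26$ of at most four bulks.
\item[(3)] If $z$ is within distance $20$ of two bulks, then $z$ is a site. Of any two such bulks, one belongs to a taker of $z$, and all its points are at distance exactly $20$ from $z$.
\end{enumerate}
\end{observation}

\begin{proof}
The points of a bulk have the same outside neighbors, and every edge not inside a bulk has length at least $7$. This gives (1).

Two sites are at distance at least $18$. Indeed, an edge of length $7$ leads from a site to a center that is adjacent to no other site, so a path between sites that uses it has length at least $21$. All other edges at sites have length at least $9$.

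Let $z$ lie outside group $j$, and let $x$ be the last site on a shortest path from $z$ to a point of $B_j$. The rest of the path has length $11$ if $j$ owns $x$, and $20$ if $j$ is a taker of $x$. Suppose the whole path has length at most $26$. If $z$ is a site, then $x=z$, so $j$ is the owner of $z$ or one of its at most three takers. If $z$ is in a group $h$, then $d(z,x)\ge7$, so $j$ owns $x$ and $d(z,x)\le15$. This forces $z=a_{h,A}$ with $x\in A$. The path then has length $21$, and there are at most three such $j$. This proves (2) and (3).
\end{proof}

\begin{lemma}\label{lem:sat}
The formula is satisfiable if and only if $\OPT\le1$. In that case, every optimal clustering has each bulk inside its own cluster.
\end{lemma}

\begin{proof}
Given a satisfying assignment, center the ball of class $3$ at $w_{0,u_0}$. For each $j\ge1$, center one of the other balls at $a_{j,A}$, where a variable group uses its true literal. These balls cover $P$ at dilation $1$.

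Conversely, take a placement of dilation at most $1$. By (3), no ball meets two bulks. Hence each bulk $B_j$ is met by exactly one ball, which proves the second statement. Call $j$ \emph{flipped} if this ball is centered at some $a_{j,A}$. By (1), the ball contains only sites of $A$ if $j$ is flipped, and only sites of $S_j$ otherwise.

Let the ball of class $3$ belong to group $h$. By (1), it is centered in $B_h$, at $w_h$ or at some $w_{h,x}$, and it misses a site of $S_h$. So some group $j\ge1$ is flipped. Then $u_j$ can only be covered by flipping the successor of $j$. Thus all the groups $1,\dots,L$ are flipped. Every site $v_C$ is then covered by a variable group, and the chosen alternatives give a satisfying assignment.
\end{proof}

\begin{lemma}\label{lem:pr}
If the formula is satisfiable, then the instance is $(2,\epsilon)$-PR.
\end{lemma}

\begin{proof}
Take a $2$-perturbation $d'$ and an optimal placement for it, of dilation $\lambda\le1$. Suppose that a ball of class $2$ or $3$, with center $z$, meets two bulks. Its points are within $d$-distance $20\lambda$ of $z$. By (3), $\lambda=1$, the point $z$ is a site, and $d'(z,y)\le10$ for some $y\in B_j$, where $j$ is a taker of $z$. Let $h\ne j$ be the owner of $z$. Consider the following placement for $d'$.
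\begin{itemize}
\item The ball of class $1$, centered at $y$, covers group $j$, the set $S_j$ and the site $z$ within distance $11$.
\item The ball of class $3$, centered at $w_{h,z}$, covers group $h$ and $S_h\setminus\{z\}$ within distance $7$.
\item For each other group $g$, a ball of class $2$ centered at $w_g$ covers group $g$ and $S_g$ within distance $9$.
\end{itemize}
Its dilation is less than $1=\lambda$, a contradiction.

Thus only the ball of class $1$ can meet several bulks, and by (2) it meets at most four. At least $k-4$ bulks avoid it. Each of these meets one of the other $k-1$ balls, and no such ball meets two bulks. So at most three of them meet more than one ball. Hence, in any induced clustering, at least $k-7$ bulks lie in clusters that meet no other bulk. Match these clusters with the corresponding clusters of an optimal clustering for $d$, given by Lemma~\ref{lem:sat}. Only seven bulks and the $s$ sites and centers can be misplaced. The distance is therefore at most $8s=\epsilon n$.
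\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:np}]
By Lemmas~\ref{lem:sat} and~\ref{lem:pr}, a satisfiable formula gives a $(2,\epsilon)$-PR instance whose optimal clusters have at least $s=\epsilon n/8$ points. Run a supposed polynomial time algorithm up to its time bound. Check by bipartite matching whether it has returned a clustering of dilation at most $1$. This happens exactly when the formula is satisfiable.
\end{proof}

\subsection{Dependence on the Number of Classes}

\begin{theorem}\label{th:seth}
Fix $t\ge5$, $\psi\ge1$ and $\delta>0$. Under the randomized SETH, NUkC with $t$ radii classes under $\psi$-PR cannot be solved in time $O(n^{t-2-\delta})$, even in ultrametrics with $r_i\ge2r_{i+1}$ for all $i<t$.
\end{theorem}

Abboud, Bringmann, Hermelin and Shabtay \cite{ABHS} proved that, under SETH, Subset Sum with $M$ numbers and target $T$ cannot be solved in time $T^{1-\eta}M^{O(1)}$ for any $\eta>0$. Their reduction is deterministic, so the same holds for randomized algorithms under the randomized SETH.

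A \emph{system} consists of integers $G$ and $1\le h<M$, vectors $v_1,\dots,v_M\in\{0,\dots,G-1\}^{t-1}$ with a common coordinate sum $V$, and a vector $b\in\{0,\dots,h(G-1)\}^{t-1}$ with coordinate sum $hV$. A \emph{solution} is a set $I$ with $|I|=h$ and $\sum_{a\in I}v_a=b$.

\begin{lemma}[$*$]\label{lem:system}
For fixed $t$, a randomized polynomial time algorithm turns a Subset Sum instance into $M^{O(1)}$ systems with $G\le T^{1/(t-2)}M^{O(1)}$. If a nonempty proper subset solves the instance, then with probability at least $1/2$ some system has exactly one solution, and this solution solves the instance.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:seth}]
We turn a system into an NUkC instance. Index the coordinates by $2,\dots,t$. Put
\[y_{a,i}=v_{a,i}+(i-1)G,\qquad K_i=b_i+h(i-1)G\qquad(2\le i\le t),\]
and $y_{a,1}=K_1=0$. The differences $x_{a,i}=y_{a,i}-y_{a,i-1}$ and $k_i=K_i-K_{i-1}$ are positive for $i\ge2$. The sum $Y=\sum_iy_{a,i}$ does not depend on $a$, and $\sum_iK_i=hY$. A set $I$ of size $h$ is a solution exactly when $\sum_{a\in I}x_{a,i}=k_i$ for all $i\ge2$.

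Choose an integer $\gamma>\psi$, and set $r_i=\gamma^{t-i}$ and $k_1=M-h$. For each $a$ create a \emph{group} with $x_{a,i}$ \emph{blobs} of level $i$, for $2\le i\le t$. A blob of level $i$ has $t$ points at mutual distance $r_i$. Different blobs of one group are at distance $r_1$, and different groups are at distance $\gamma r_1$. This is an ultrametric with $n=O(MG)$ points. A solution $I$ gives a clustering $\C_I$ of dilation at most $1$, whose clusters are the groups outside $I$ and the blobs of the groups in $I$.

We claim that every clustering of dilation at most $\psi$ has this form. All distances are powers of $\gamma$. So a ball of class $1$ lies within a group, and every other ball lies within a blob. Moreover, a ball of class greater than $i$ that is centered in a blob of level $i$ contains only its center. Give weight $t-i+1$ to each ball of class $i\ge2$. The total weight is $\sum_iK_i=hY$.

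Let $I$ be the set of groups without a ball of class $1$, so $|I|\ge h$. A blob of level $i$ in such a group needs either a ball of class at most $i$ or at least $t$ balls. So it receives weight at least $t-i+1$, with equality only if it receives exactly one ball, of class $i$. Hence each group in $I$ receives weight at least $\sum_{i\ge2}x_{a,i}(t-i+1)=Y$. It follows that $|I|=h$, that equality holds for every blob of these groups, and that every other group receives exactly one ball. So $I$ is a solution and the clustering is $\C_I$.

Suppose the system has a unique solution $I$. An optimal clustering for a $\psi$-perturbation has dilation at most $1$ there, and so at most $\psi$ for $d$. It is therefore $\C_I$, and the instance is $\psi$-PR.

We may assume $\delta\le1$, so that $t-2-\delta\ge2$. Check the empty and the full subset directly. Then run a supposed $O(n^{t-2-\delta})$ time algorithm, up to its time bound, on the instance of each system from Lemma~\ref{lem:system}. Read off $I$ and check whether it solves Subset Sum. This takes time $T^{1-\delta/(t-2)}M^{O(1)}$ and has one-sided error at most $1/2$, contradicting \cite{ABHS}.
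\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:pairs}}

Assign both points of each pair to one ball containing the pair, and assign every other point to any ball containing it. Suppose some ball receives nothing. Then some point outside the pairs shares its ball with another point. Otherwise we would have $n\le k-1$ if $M=0$, and $n\le2M+k-2$ if $M>0$. Move the center of the empty ball to this point, and reassign the point to it. Repeating this gives a clustering $\C$ that keeps each pair together. Since $\W$ splits each pair, any matching of the clusters misplaces at least one point of each pair. \qed

\section{Proof of Lemma~\ref{lem:dp}}

View $\Lam\cup\{P'\}$ as a tree with at most $2n$ nodes. For each node $S$, we compute the set of vectors in $\prod_i\{0,\dots,k_i'\}$ that count, class by class, the balls of a valid partition of $S$. This set consists of the sums of one such vector from each child, if $S$ has children, together with the $i$th unit vector whenever $S\in\Lam$ and $S$ lies in a ball of radius $\beta r_i$. Vectors that exceed the budgets are discarded.

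The set of sums of two such sets is the support of a product of two polynomials in $t$ variables, of degree at most $k_i$ in variable $i$. By the fast Fourier transform, it can be computed in time $\prod_i(2k_i+1)\cdot n^{O(1)}$. Since $t\le k$, we have $\prod_i(2k_i+1)\le(3k/t)^t\le3n^t$. There are $O(n)$ products in total. A partition is recovered by tracing back through the stored sets. \qed

\section{Proof of Lemma~\ref{lem:system}}

Let $z_1,\dots,z_M\le T$ be the numbers, and put $D=t-2$. Draw weights $\mu_a\in\{1,\dots,2M\}$ independently and uniformly. By the Isolation Lemma \cite{MVV}, any fixed nonempty family of subsets of $\{1,\dots,M\}$ has a unique member of minimum weight with probability at least $1/2$. We apply this to the nonempty proper subsets that sum to $T$.

Put $H=2M^2+1$ and $z'_a=Hz_a+\mu_a$. For $0\le W<H$, a set sums to $HT+W$ in the numbers $z'_a$ exactly when it sums to $T$ in the numbers $z_a$ and has weight $W$. Let $Q=\lceil(H(T+1))^{1/D}\rceil$. Let the first $D$ coordinates of $v_a$ be the base $Q$ digits of $z'_a$.

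Enumerate all $1\le h<M$, all $0\le W<H$, and all $(b_1,\dots,b_D)\in\{0,\dots,hQ\}^D$ with $\sum_ib_iQ^{i-1}=HT+W$. Each $b_i$ is determined modulo $Q$ by the earlier ones, so there are at most $(M+1)^D$ such tuples for each $h$ and $W$. Append a last coordinate so that each $v_a$ has coordinate sum $DQ$ and $b$ has coordinate sum $hDQ$. Set $G=DQ+1$. If the minimum weight solution is unique, then the system that matches its size, weight and digit sums has exactly this one solution. \qed

\end{document}
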